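# Twisted logarithmic modules of free field and triplet algebras: classification and the Jordan form of $L_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakalov and Sullivan constructed twisted logarithmic modules of free field algebras, showed that $L_0$ is not semisimple on them, and restricted them to the triplet algebra $\mathcal W(2)$. We determine the complete Jordan form of $L_0$ on their Fock modules with finite-dimensional top space. Our main theorem treats every triplet algebra $\mathcal W(p)$. For any non-semisimple automorphism, we classify and construct all twisted modules and find the Jordan form of $L_0$ on each. This proves the unipotent $\mathfrak{sl}_2$ case of conjectures of Feigin and Lentner at the level of abelian categories.

## 1. Introduction

### 1.1. Previous results

Huang [H2] and Bakalov [B] defined modules of a vertex algebra twisted by a non-semisimple automorphism $\varphi=\sigma e^{-2\pi i\mathcal N}$. Here $\sigma$ is semisimple and $\mathcal N$ is a commuting, locally nilpotent derivation.

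Bakalov and Sullivan [BS1] realized such modules as Fock spaces for symplectic fermions, free fermions and $\beta\gamma$-systems. They wrote $L_0$ as a differential operator and observed that it is not semisimple. By restriction they obtained twisted modules of $\mathcal W(2)$, the even part of one pair of symplectic fermions. They treated lattice vertex algebras in [BS2].

For general $p$, Huang [H2] constructed twisted $\mathcal W(p)$-modules by deforming lattice modules, building on [L1, AM2]. Feigin and Lentner [FL] determined the twisted module categories for $p=2$. They matched these with fibres of the quantum group with big center and found filtrations by Virasoro Verma modules. For general $p$ they conjectured that:

- the deformed lattice modules produce all simple twisted modules;
- the equivalence with the quantum group persists.

They also noted that the lattice construction misses the projective modules.

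On the general side, Tan [T] proved cofiniteness results for twisted modules of $C_2$-cofinite algebras, and Iwane [I] identified twisted modules with modules twisted by regular singular connections. To my knowledge, the two conjectures were open for unipotent automorphisms for every $p\ge3$.

### 1.2. Results

Modules are weak modules throughout: no grading or finiteness is assumed. We write $M_{[\lambda]}$ for a generalized eigenspace of $L_0$, and $\operatorname{ch}M=\sum_\lambda\dim M_{[\lambda]}\,q^\lambda$. The partition function is $\operatorname{par}(n)$, taken to be zero unless $n\in\mathbb Z_{\ge0}$.

Put $[k]=y^{k-1}+y^{k-3}+\dots+y^{1-k}$. The *Jordan character* $J_M(y,q)$ is the sum of $[k]q^\lambda$ over the Jordan blocks of $L_0$, where $k$ is the size and $\lambda$ the eigenvalue. It determines the Jordan form. The *weights* of a nilpotent operator are the numbers $k-1,k-3,\dots,1-k$, taken over all its blocks with multiplicity.

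**Free fields.** Let $\mathfrak h$ be a finite-dimensional superspace. As in [BS1], let $V$ be the free superboson algebra $B^1(\mathfrak h)$, with $\nu=1$, or the free superfermion algebra $F^1(\mathfrak h)$, with $\nu=\frac12$. Let $\varphi$ be any even automorphism of $\mathfrak h$ preserving the form. Set
$$\mathfrak h(d)=\{a\in\mathfrak h:\sigma a=e^{2\pi i(d-\nu)}a\},\qquad \mathbb C^+=\{\operatorname{Re}d>0\}\cup i\mathbb R_{>0}.$$
Each $a\in\mathfrak h(d)$ has a mode $a(d)$ of degree $d$. Let $\mathcal Z$ be the superalgebra of degree-zero modes. Let $M_\varphi(R)$ be the Fock module of [BS1] induced from a $\mathcal Z$-module $R$.

**Theorem 1.**

**(a)** The functor $R\mapsto M_\varphi(R)$ is an equivalence onto the category of $\varphi$-twisted modules on which all $a(-d)$, $d\in\mathbb C^+$, are locally nilpotent. If $\mathfrak h$ is odd, these are all the $\varphi$-twisted modules.

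**(b)** If $\dim R<\infty$, then
$$J_{M_\varphi(R)}=J_R\prod_{d\in\mathbb C^+}\frac{\prod_j(1+y^jq^d)}{\prod_l(1-y^lq^d)},$$
where $j$ and $l$ run over the weights of $\mathcal N$ on $\mathfrak h(d)_{\bar1}$ and $\mathfrak h(d)_{\bar0}$ respectively.

**(c)** Let $\mathfrak h$ be odd. Put $\mathfrak r=\mathfrak h^\varphi$ if $\nu=1$, and $\mathfrak r=0$ if $\nu=\frac12$. Up to parity there is a unique simple module $M_\varphi(\mathbb S)$. For a scalar $\lambda_0$,
$$J_{\mathbb S}=q^{\lambda_0}\,2^{\lceil n_0/2\rceil}\prod_{j>0}(y^{j/2}+y^{-j/2}).$$
Here $j$ runs over the positive weights of $\mathcal N$ on $\mathfrak h(0)/\mathfrak r$, and $n_0$ is the multiplicity of the weight $0$.

On $M_\varphi(\mathbb S)$, the largest Jordan block with $\operatorname{Re}\lambda\le n$ has size $\sqrt{\kappa n}+O(1)$. Here $\kappa=\frac13\sum_i(k_i^3-k_i)$, and the $k_i$ are the Jordan block sizes of $\varphi$ on $\mathfrak h$.

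**Triplet algebras.** Fix $p\ge2$ and put
$$c=1-\frac{6(p-1)^2}{p},\qquad h(x)=\frac{(x-p)^2-(p-1)^2}{4p}.$$
The deformed lattice modules $M_s$, $s\in\mathbb Z/2p$, are recalled in Section 6.

**Theorem 2 (main theorem).** Let $\varphi$ be any non-semisimple automorphism of $\mathcal W(p)$.

**(a)** Every $M_s$ is simple, and $M_s\cong M_t$ if and only if $s\equiv\pm t\pmod{2p}$. The $p+1$ modules $M_0,\dots,M_p$ are all the simple $\varphi$-twisted modules.

**(b)** The modules $M_0$ and $M_p$ are projective. For $0<s<p$, the projective cover $P_s$ of $M_s$ is an explicit nonsplit self-extension of $M_s$. Every $\varphi$-twisted module is a direct sum of copies of $M_0,\dots,M_p,P_1,\dots,P_{p-1}$.

**(c)** The category of $\varphi$-twisted modules is equivalent to the module category of each of the algebras
$$\mathbb C^2\times\bigl(\mathbb C[\epsilon]/\epsilon^2\bigr)^{p-1}\qquad\text{and}\qquad \mathsf U=U_\xi(\mathfrak{sl}_2)/(\mathsf E^p,\ \mathsf F^p-1,\ \mathsf K^{2p}-1),\quad \xi=e^{\pi i/p}.$$

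**(d)** Let $0\le s\le p$ and $k\ge1$. Put $m_k=kp+s$ for even $k$, and $m_k=(k+1)p-s$ for odd $k$. Let $\mathsf N$ be the nilpotent part of $L_0$ on $M_s$. Then $\ker\mathsf N^k/\ker\mathsf N^{k-1}$ is the Virasoro Verma module of weight $h(m_k)$. Hence $L_0$ has exactly
$$\operatorname{par}(\lambda-h(m_k))$$
Jordan blocks of size at least $k$ on $(M_s)_{[\lambda]}$. For $0<s<p$, the Jordan form on $P_s$ is obtained by replacing each block of size $k$ by two blocks, of sizes $k+1$ and $k-1$.

For $p\ge3$ the fermionic description used in [BS1, FL] is not available. We replace it by a general result.

**Theorem 3.** Let $V=\bigoplus_{n\ge0}V_n$ be a $C_2$-cofinite vertex operator algebra with $V_0=\mathbb C\mathbf 1$. Suppose $V=\bigoplus_{k\in\mathbb Z}V^k$ is a vertex algebra grading, called *charge*, with $\omega\in V^0$. Let $D$ be a derivation with $D\omega=0$ and $DV^k\subset\bigoplus_{l>k}V^l$. Let $M$ be an $e^{-2\pi iD}$-twisted module.

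**(a)** $M=\bigoplus_\lambda M_{[\lambda]}$.

**(b)** Suppose $M$ is generated by $w\in M_{[\lambda]}$. Then its generalized eigenspaces are finite-dimensional and its weights are bounded below. There is an untwisted module $\operatorname{gr}M$ with $\operatorname{ch}\operatorname{gr}M=\operatorname{ch}M$, generated by a vector $\bar w$ that is killed by every polynomial in $L_0$ that kills $w$.

By the Jacobson–Morozov theorem, such a grading exists for every unipotent element of a reductive group of automorphisms.

**What is new.** Theorem 1(a) is a routine Stone–von Neumann argument, known in special cases such as [FL]. The new results are the Jordan forms in Theorem 1(b,c), Theorem 2 for all $p\ge3$, and the degeneration in Theorem 3(b). We make no claim about tensor structures or about the higher-rank conjectures of [FL].

## 2. Conventions

We write $a_{[m]}$ for the twisted mode denoted $a_{(m+\mathcal N)}$ in [B, BS1]. For homogeneous $a$ we put $a(d)=a_{[\operatorname{wt}a-1-d]}$.

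Let $V$ be a vertex operator algebra and $D$ a derivation with $D\omega=0$. A *$D$-twisted module* is a vector space with fields $X(a,z)=\sum_{m\in\mathbb Z}a_{[m]}z^{-m-1}$, linear in $a$, such that $X(\mathbf 1,z)=1$ and
$$\sum_{i\ge0}(-1)^i\binom ni\Bigl(a_{[m+n-i]}b_{[k+i]}-(-1)^nb_{[k+n-i]}a_{[m+i]}\Bigr)=\sum_{j\ge0}\Bigl(\Bigl(\tbinom{m+D}{j}a\Bigr)_{(n+j)}b\Bigr)_{[m+k-j]}.\tag{2.1}$$
Equivalently, the usual Jacobi identity holds with its iterate replaced by
$$X\bigl(Y((1+z_0/z_2)^Da,z_0)b,z_2\bigr).$$

If $D$ is locally nilpotent, these are exactly the $e^{-2\pi iD}$-twisted modules, with logarithmic fields $X(z^{-D}a,z)$. See [B, §5] and [I, §5].

Taking $b=\mathbf 1$ in (2.1) gives $(L_{-1}a)_{[k]}=-((k+D)a)_{[k-1]}$. The commutator formula for $\omega$ then gives
$$[L_0,a(d)]=d\,a(d)-(Da)(d).\tag{2.2}$$
The same formula, with $D=\mathcal N$, holds for general $\varphi$ and for superalgebras.

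## 3. Proof of Theorem 1

By [B, Theorem 6.3] and [BS1, Theorem 5.3], twisted modules are the restricted modules for the supercommutation relations
$$[a(d),b(e)]=\delta_{d+e,0}\cdot\begin{cases}((\mathcal N-d)a\,|\,b),&\nu=1,\\ (a\,|\,b),&\nu=\frac12.\end{cases}$$

**(a)** For $d\ne0$ this pairing of $\mathfrak h(d)$ with $\mathfrak h(-d)$ is nondegenerate. So we can choose bases $x_i$ and $\partial_i$ of the modes with degrees in $\mathbb C^+$ and $-\mathbb C^+$ such that $[\partial_i,x_j]=\delta_{ij}$. These modes supercommute with $\mathcal Z$. We have $M_\varphi(R)=\mathcal F\otimes R$, where $\mathcal F$ is the free supercommutative algebra on the $x_i$.

If $\partial_i$ is locally nilpotent on $M$, then $M=\mathbb C[x_i]\otimes\ker\partial_i$, where $x_i^2=0$ if $x_i$ is odd. By restrictedness, a given vector is killed by all but finitely many $\partial_i$. Applying this decomposition for those finitely many indices shows that $M=\mathcal F\otimes\bigcap_i\ker\partial_i$. So $M\mapsto\bigcap_i\ker\partial_i$ is the inverse functor. If $\mathfrak h$ is odd, then $\partial_i^2=0$ and local nilpotence is automatic.

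**(b)** By (2.2), $L_0$ preserves $R=\bigcap_i\ker\partial_i$, and
$$L_0=(\deg-\mathcal N)\otimes1+1\otimes L_0|_R,$$
with $\mathcal N$ acting on $\mathcal F$ as a derivation. Each degree of $\mathcal F$ is finite-dimensional, because the degrees of the $x_i$ lie in $\mathbb C^+$ and in finitely many cosets of $\mathbb Z$.

Extend $-\mathcal N$ to an $\mathfrak{sl}_2$-action on each $\mathfrak h(d)_{\bar0}$ and $\mathfrak h(d)_{\bar1}$. Do the same for the nilpotent part of $L_0$ on each $R_{[\lambda]}$. The induced action on $\mathcal F\otimes R$ preserves the generalized eigenspaces of $L_0$, and its raising operator is the nilpotent part of $L_0$. So $J$ is the graded $\mathfrak{sl}_2$-character, which is the stated product.

**(c)** Now $\mathcal Z$ is the Clifford algebra of a symmetric form on $\mathfrak h(0)$ with radical $\mathfrak r$. Thus
$$\mathcal Z\cong\Lambda(\mathfrak r)\otimes\operatorname{Cl}(\bar{\mathfrak h}),\qquad \bar{\mathfrak h}=\mathfrak h(0)/\mathfrak r.$$
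Up to parity, its only simple supermodule is the spinor supermodule $\mathbb S$, of dimension $2^{\lceil\dim\bar{\mathfrak h}/2\rceil}$.

The operator $\mathcal N$ induces a nilpotent element of $\mathfrak{so}(\bar{\mathfrak h})$. Its spin action $\rho(\mathcal N)$ satisfies $[\rho(\mathcal N),a]=\mathcal Na$. By (2.2) and Schur's lemma, the even operator $L_0+\rho(\mathcal N)$ is a scalar $\lambda_0$ on $\mathbb S$. Extend $\mathcal N$ to a homomorphism $\mathfrak{sl}_2\to\mathfrak{so}(\bar{\mathfrak h})$. The character formula for the spin representation then gives $J_{\mathbb S}$.

For the growth statement we need the largest exponent of $y$ in (b) among terms with $\operatorname{Re}\lambda\le n$. The factors come in families $(1+y^jq^{d+i})_{i\ge0}$ with $0\le\operatorname{Re}d\le1$, one for each weight $j$ of $\mathcal N$ on $\mathfrak h$. It is optimal to use only families with $j>0$, and to take the first $t_j$ factors of each. Such a family contributes $jt_j$ to the exponent and
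$$\tfrac12\bigl(t_j+\operatorname{Re}d-\tfrac12\bigr)^2+O(1)$$
to $\operatorname{Re}\lambda$. By Cauchy–Schwarz, with rounding for the lower bound, the maximal exponent is $(2n\sum_{j>0}j^2)^{1/2}+O(1)$. Finally, the squares of the weights of a block of size $k$ sum to $(k^3-k)/3$. ∎

## 4. Proof of Theorem 3

The first two steps refine the spanning-set theorems of [Bu, Mi, T] by keeping track of charge. They use an increasing filtration in the style of [L2].

Fix any $w\in M$. A *word* is an expression $a^1(d_1)\cdots a^l(d_l)w$ in which each $a^i$ is homogeneous for weight and charge. Its weight, charge and degree are the sums of the weights of the $a^i$, of their charges, and of the $d_i$. Let $U(r,k,d)$ be the span of the words of weight $\le r$, charge $\ge k$ and degree $d$.

In (2.1), all terms have the same degree. The vector in the $j$-th term on the right has weight $\operatorname{wt}a+\operatorname{wt}b-n-j-1$. Its components have charge at least the sum of the charges of $a$ and $b$. Any contribution involving a positive power of $D$ has strictly larger charge.

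**Step 1: a commutative algebra.** Put
$$\hat U=\bigoplus_{r,k,d}U(r,k,d)/U(r-1,k,d).$$
Each $a(d)$ induces an operator $\hat a(d)$ on $\hat U$, which shifts the three indices by the weight of $a$, the charge of $a$, and $d$. The inclusions $U(r,k,d)\subset U(r,k-1,d)$ induce an operator $\tau$ commuting with all $\hat a(d)$.

By (2.1) with $n=0$, the $\hat a(d)$ generate a commutative algebra $\mathcal A$. We have $\hat U=\mathcal A[\tau]\hat w$, where $\hat w$ is the class of $w$ in tridegree $(0,0,0)$. So an element of $\mathcal A$ that kills $\hat w$ is zero. In particular $\hat a(d)=0$ for $d\ll0$, and
$$\hat a(z):=\sum_d\hat a(d)z^d\in\mathcal A((z)).$$

Taking $m=0$ and $n=-2,-1$ in (2.1) gives
$$\widehat{a_{(-2)}b}(z)=0,\qquad \widehat{a_{(-1)}b}(z)=\hat a(z)\hat b(z).$$
So $a\mapsto\hat a(z)$ is an algebra homomorphism $V/C_2(V)\to\mathcal A((z))$.

**Step 2: finiteness.** Choose a finite set $B$ of homogeneous vectors of positive weight which, with $\mathbf 1$, span $V/C_2(V)$. The operators $\hat b(e)$ with $b\in B$ generate $\mathcal A$.

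Each $b\in B$ is nilpotent in the finite-dimensional graded algebra $V/C_2(V)$, so $\hat b(z)$ is nilpotent. Laurent series over a reduced ring form a reduced ring. Reducing modulo the nilradical of $\mathcal A$, we see that every $\hat b(e)$ is nilpotent.

Only finitely many of the generators with $e\le0$ are nonzero. Hence, for each $d$, only finitely many monomials of degree $d$ in the generators are nonzero, and none are for $d\ll0$. Lift these monomials to words. By induction on $r$, those of charge $\ge k$ span
$$U_d^{\ge k}:=\bigcup_rU(r,k,d).$$
It follows that $U_d:=\bigcup_kU_d^{\ge k}$ is finite-dimensional, that $U_d=0$ for $d\ll0$, and that
$$U_d^{\ge k}=0\quad\text{for fixed }d\text{ and }k\gg0.\tag{4.1}$$
The space $U_0$ contains $w$ and is $L_0$-stable. Since $w$ was arbitrary, this proves (a).

**Step 3: degeneration.** The derivation $D$ is nilpotent on each $V_n$. So (2.2) shows that $a(d)$ maps $M_{[\lambda]}$ into $M_{[\lambda+d]}$. If $w\in M_{[\lambda]}$ generates $M$, then $U_d=M_{[\lambda+d]}$. Define
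$$\operatorname{gr}M=\bigoplus_{k,d}U_d^{\ge k}/U_d^{\ge k+1},$$
with $a(d)$ acting by the induced map that shifts $k$ by the charge of $a$.

The contributions to (2.1) involving $D$ have larger charge, so they vanish on $\operatorname{gr}M$. Thus $\operatorname{gr}M$ is an untwisted module. It is generated by the class $\bar w$ of $w$ in $U_0^{\ge0}/U_0^{\ge1}$. The filtration of each $U_d$ is $L_0$-stable, and it is finite by (4.1). The remaining claims follow. ∎

## 5. Known facts about $\mathcal W(p)$

Let $V_L$ be the lattice vertex algebra of $L=\mathbb Z\alpha$, with $\langle\alpha,\alpha\rangle=2p$ and conformal vector
$$\omega=\tfrac1{4p}\alpha(-1)^2\mathbf 1+\tfrac{p-1}{2p}\alpha(-2)\mathbf 1.$$
Put $\gamma=\alpha(-1)\mathbf 1/2p$. Write $\gamma_n$ and $e_n$ for the modes of the weight-one vectors $\gamma$ and $e^\alpha$, and put $Q=e_0$. Then
$$[\gamma_m,e_n]=e_{m+n},\qquad[e_m,e_n]=0,\qquad[Q,L_n]=0.$$

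For $x\in\mathbb C$, let $F_x=\mathbb C[\gamma_{-1},\gamma_{-2},\dots]v_x$ be the Fock module with $\alpha(0)=x-1$. The vector $v_x$ has weight $h(x)$. Under the obvious identification $F_{x+\mu}\cong F_x$, the operator $L_n$ with $n\ne0$ becomes $L_n+\mu\gamma_n$.

The simple $V_L$-modules are $\mathbb V_s=\bigoplus_{j\in\mathbb Z}F_{s+2pj}$, for $s\in\mathbb Z/2p$. Since $h(x)=h(2p-x)$, we have $\operatorname{ch}\mathbb V_s=\operatorname{ch}\mathbb V_{-s}$. For $m\in\mathbb Z$,
$$e_nv_m=0\ \ (n>-m),\qquad e_{-m}v_m=v_{m+2p},\qquad h(m+2p)=h(m)+m.\tag{5.1}$$

The triplet algebra $W=\mathcal W(p)\subset V_L$ is generated by $\omega$ and $e^{-\alpha},Qe^{-\alpha},Q^2e^{-\alpha}$. It is stable under the derivations $Q$ and $\gamma_0$. We use the following published results, none of which concerns twisted modules.

**(F1)** [AM1] The algebra $W$ is $C_2$-cofinite and has $2p$ simple modules $X_s^\pm$, $1\le s\le p$. We have $\mathbb V_p=X_p^+$ and $\mathbb V_0=X_p^-$. For $0<s<p$ there is a nonsplit exact sequence
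$$0\to X_s^+\to\mathbb V_s\to X_{p-s}^-\to0.$$
As a Virasoro module, $X_s^+\cong\bigoplus_{n\ge0}(2n+1)L(c,h(s-2pn))$.

**(F2)** [H1, NT, MY] Grading-restricted generalized $W$-modules have finite length and projective covers. The modules $X_p^\pm$ are projective. For $0<s<p$, the projective covers of $X_s^+$ and of $X_{p-s}^-$ both have composition factors $X_s^+$ and $X_{p-s}^-$, each twice.

**(F3)** [AM1, AM3] For $0<s<p$, the summand of Zhu's algebra $A(W)$ on which $[\omega]-h(s)$ is nilpotent is generated by $[\omega]$. It is isomorphic to $\mathbb C[x]/(x-h(s))^2$.

**(F4)** [TK, FF] Let $\Phi_n(x)$ be the map $S\mapsto Sv_x$ from the degree-$n$ part of $U(\mathrm{Vir}_{<0})$ to the level-$n$ part of $F_x$. In monomial bases,
$$\det\Phi_n(x)=C_n\prod_{a,b\ge1,\ ab\le n}\bigl(x-b+(a-1)p\bigr)^{\operatorname{par}(n-ab)},\qquad C_n\ne0.$$

**(F5)** [FF] Every proper quotient of a Virasoro Verma module of central charge $c$ has finite length.

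**(F6)** [ALM] $\operatorname{Aut}W\cong PSL_2(\mathbb C)$, acting on the three primary generators by the adjoint representation.

By (F6), all non-semisimple automorphisms are conjugate. So we may take $\varphi=e^{2\pi iQ}$, that is, $D=-Q$. Theorem 3 applies, with the charge given by $\gamma_0$. From now on "twisted" means $\varphi$-twisted unless another derivation is named.

## 6. The deformed lattice modules

We need a one-parameter version of the construction in [L1, AM2, H2]. For $\mu\in\mathbb C$ put
$$u=e^\alpha+\mu\gamma,\qquad A(z)=\sum_{n\ge1}\frac{(-1)^{n+1}}{n}u_nz^{-n},\qquad\Delta(z)=e^{A(z)}.$$
Since $u_n$ lowers weight by $n$, each $\Delta(z)a$ is a polynomial in $z^{-1}$ and $\mu$.

**Lemma 6.1.** The fields $X_s^\mu(a,z)=Y_{\mathbb V_s}(\Delta(z)a,z)$ make $\mathbb V_s$ a $D_\mu$-twisted $W$-module, where $D_\mu=-Q-\mu\gamma_0$.

*Proof.* The operators $u_n$ with $n\ge0$ commute. The commutator formula gives
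$$[A(z),Y(a,z_0)]=Y\bigl((\log(1+z_0/z)\,u_0+A(z+z_0))a,z_0\bigr).$$
Exponentiating, we get
$$\Delta(z)\,Y\bigl((1+z_0/z)^{-u_0}a,z_0\bigr)=Y(\Delta(z+z_0)a,z_0)\,\Delta(z).$$
Now apply the Jacobi identity of $\mathbb V_s$ to $\Delta(z_1)a$ and $\Delta(z_2)b$. ∎

Let $M_s$ be this module at $\mu=0$. A direct computation gives
$$\Delta(z)\omega=\omega+z^{-1}u+z^{-2}\,\frac{\mu^2-2(p-1)\mu}{4p}\,\mathbf 1.$$
So the Virasoro operators of $M_s$ are $\tilde L_n=L_n+e_n$. For general $\mu$ the zero mode is
$$L_0^\mu=L_0+Q+\mu H+\frac{\mu^2}{4p},\qquad\text{where } H|_{F_m}=\frac{m-p}{2p}.\tag{6.1}$$
In particular, $\tilde L_0$ has semisimple part $L_0$ and nilpotent part $Q$, and $\operatorname{ch}M_s=\operatorname{ch}\mathbb V_s$.

**Lemma 6.2.** Let $m\ge1$ be an integer. Under the operators $\tilde L_n$, the vector $v_m$ generates a Verma module of weight $h(m)$, and this module contains $v_{m+2p}$.

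*Proof.* By (5.1), $v_m$ is a singular vector of weight $h(m)$ for the $\tilde L_n$, and $Qv_m=0$.

Consider (F4) at level $n=m$. The only factor vanishing at $x=m$ has $(a,b)=(1,m)$, so the zero is simple. Therefore $\Phi_m(m)$ has a one-dimensional kernel $\mathbb CS$, and
$$\Phi_m'(m)S\notin\operatorname{im}\Phi_m(m).$$

The operator $Q$ maps the level-$m$ part of $F_m$ to $\mathbb Cv_{m+2p}$. This map is nonzero, because $Q\gamma_{-m}v_m=-v_{m+2p}$. It kills the hyperplane $\operatorname{im}\Phi_m(m)$, because $Q$ commutes with the $L_n$ and kills $v_m$. Hence $Q\Phi_m'(m)S$ is a nonzero multiple of $v_{m+2p}$.

Write $S$ as a noncommutative polynomial $S(L)$ in the $L_n$, $n<0$. For a sequence of operators $y=(y_n)$, let $S'(y)$ be the coefficient of $t$ in $S(L+ty)$. Then $\Phi_m'(m)S=S'(\gamma)v_m$. From $[Q,\gamma_n]=-e_n$ we get $[Q,S'(\gamma)]=-S'(e)$, so
$$S'(e)v_m=-Q\Phi_m'(m)S.$$

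Now expand $S(L+e)v_m$. The term without $e$ is $S(L)v_m=0$. A term with $j\ge2$ factors $e$ lies in $F_{m+2pj}$ and has weight $h(m+2p)<h(m+2pj)$, so it vanishes. Thus $S(\tilde L)v_m=S'(e)v_m$ is a nonzero multiple of $v_{m+2p}$.

By iteration, the highest weight module generated by $v_m$ contains the singular vectors $v_{m+2pj}$ for all $j\ge0$. Their weights are distinct, so the module has infinite length. By (F5) it is a Verma module. ∎

**Proposition 6.3.** The modules $M_0,\dots,M_p$ are simple and pairwise non-isomorphic.

*Proof.* Their lowest weights $h(0),\dots,h(p)$ are distinct, so they are non-isomorphic.

Let $N\subset M_s$ be a submodule. It is $\tilde L_0$-stable, hence graded by weight. For a nonzero weight vector $x\in N$, let $\operatorname{in}(x)$ be its nonzero component in $F_m$ with $m$ smallest. These components span a subspace $\operatorname{in}(N)\subset\mathbb V_s$ with the same character as $N$.

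If $a\in W$ is homogeneous for charge, then $a_{[n]}$ equals $a_{(n)}$ plus operators of larger charge. So $a_{(n)}\operatorname{in}(x)$ is either zero or $\operatorname{in}(a_{[n]}x)$. Hence $\operatorname{in}(N)$ is an untwisted $W$-submodule. By (F1), this proves simplicity for $s=0$ and $s=p$.

Let $0<s<p$, and suppose $N$ is proper and nonzero. By (F1), $\operatorname{in}(N)=X_s^+$. So $N$ contains the one-dimensional weight space $\mathbb Cv_s$. By Lemma 6.2 it contains $v_{s+2p}$, and therefore $v_{s+2p}\in X_s^+$.

But $v_{s+2p}$ is a singular vector for the $L_n$, and $h(s)<h(s+2p)<h(s-2p)$. This contradicts the Virasoro decomposition in (F1). ∎

**Proposition 6.4.** For $0<s<p$ there is an isomorphism $\psi\colon M_s\to M_{-s}$.

*Proof.* The lowest weight space of $M_{-s}$ is spanned by $v_{2p-s}$, which has weight $h(s)$. Let $M'$ be a simple quotient of the submodule generated by this vector, and let $w'\ne0$ be its image.

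Suppose $M'\not\cong M_s$. Then $(v_s,w')$ generates $M_s\oplus M'$, and it is an eigenvector of weight $h(s)$. By Theorem 3, the untwisted module $\operatorname{gr}(M_s\oplus M')$ has a two-dimensional lowest weight space, and it is generated by an $L_0$-eigenvector $\bar w$ in that space. The lowest weight space is therefore $A(W)\bar w$. By (F3) this equals $\mathbb C\bar w$, a contradiction.

So $M_s$ is a subquotient of $M_{-s}$. The two modules have the same character, so they are isomorphic. ∎

## 7. Projective modules and the classification

### 7.1. Construction of $P_s$

Let $0<s<p$. The families $X^\mu=X_s^\mu$ and $\check X^\mu=\psi^{-1}X_{-s}^\mu\psi$ act on the same space and agree at $\mu=0$. We glue them by a limit, a familiar device in logarithmic conformal field theory. On $\mathbb V_s\oplus\mathbb V_s$ put
$$\mathbf X^\mu=\begin{pmatrix}X^\mu&\mu^{-1}(X^\mu-\check X^\mu)\\0&\check X^\mu\end{pmatrix}.$$
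Its entries are polynomial in $\mu$.

For $\mu\ne0$, this is the conjugate of $X^\mu\oplus\check X^\mu$ by $\left(\begin{smallmatrix}1&1/\mu\\0&1\end{smallmatrix}\right)$. So it satisfies (2.1) with $D=D_\mu$. Each mode $a(d)$ raises the lattice weight by $d$. On a given vector, (2.1) therefore has a bounded number of terms, independently of $\mu$, and is a polynomial identity in $\mu$. Hence it also holds at $\mu=0$.

Thus $\mathbf X^0$ defines a twisted module $P_s$ with an exact sequence
$$0\to M_s\to P_s\to M_s\to0.$$
By (6.1), the Virasoro zero mode acts on $P_s$ as
$$\begin{pmatrix}L_0+Q&Z\\0&L_0+Q\end{pmatrix},\qquad Z=H-\psi^{-1}H\psi.\tag{7.1}$$
We have $Zv_s=\frac{s-p}{p}v_s\ne0$. So this operator is not semisimple on the lowest weight space, and the sequence does not split.

Put $P_0=M_0$ and $P_p=M_p$. For $0\le s,t\le p$ we then have:

- $\dim\operatorname{Hom}(P_s,M_t)=\delta_{st}$;
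- $\operatorname{Hom}(P_s,P_t)=0$ if $s\ne t$;
- $\operatorname{End}P_s=\mathbb C[\epsilon]/\epsilon^2$ if $0<s<p$, and $\operatorname{End}P_0=\operatorname{End}P_p=\mathbb C$.

### 7.2. Proof of Theorem 2(a)–(c)

Fix $\lambda\in\mathbb C$ and put
$$n_s=\dim(M_s)_{[\lambda]},\qquad G_\lambda=\bigoplus_{s=0}^pP_s^{\oplus n_s}.$$

**Step 1: a twisted module $M$ generated by one vector of $M_{[\lambda]}$ satisfies $\operatorname{ch}M\le\operatorname{ch}G_\lambda$ coefficientwise.**

The module $\operatorname{gr}M$ of Theorem 3 has finite length and is generated by one vector of generalized weight $\lambda$. So
$$\dim\operatorname{Hom}(\operatorname{gr}M,X)\le\dim X_{[\lambda]}$$
for every simple untwisted module $X$. Hence $\operatorname{gr}M$ is a quotient of $\bigoplus_XP(X)^{\oplus\dim X_{[\lambda]}}$, where $P(X)$ is the projective cover.

By (F1), each $X$ occurs exactly once among the composition factors of $\mathbb V_0,\dots,\mathbb V_p$. If it occurs in $\mathbb V_s$, then $\operatorname{ch}P(X)=\operatorname{ch}P_s$ by (F2). So this direct sum has character $\sum_sn_s\operatorname{ch}P_s=\operatorname{ch}G_\lambda$.

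**Step 2: $G_\lambda$ is generated by one vector $w_\lambda\in(G_\lambda)_{[\lambda]}$.**

Choose $w_\lambda$ so that, for each $s$, its $n_s$ components in the copies of $P_s$ project to a basis of $(M_s)_{[\lambda]}$. A nonzero homomorphism $G_\lambda\to M_s$ sends $w_\lambda$ to a nontrivial linear combination of this basis. So $w_\lambda$ lies in no maximal submodule. Since $G_\lambda$ has finite length, $w_\lambda$ generates it.

**Step 3: $G_\lambda$ represents the functor $M\mapsto M_{[\lambda]}$.**

Let $M$ be any twisted module and let $w\in M_{[\lambda]}$. Let $\Gamma\subset G_\lambda\oplus M$ be the submodule generated by $(w_\lambda,w)$. By Step 2 the projection $\Gamma\to G_\lambda$ is surjective. By Step 1, $\operatorname{ch}\Gamma\le\operatorname{ch}G_\lambda$, so it is bijective. Thus $\Gamma$ is the graph of a homomorphism sending $w_\lambda$ to $w$. This proves that evaluation at $w_\lambda$ is an isomorphism
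$$\operatorname{Hom}(G_\lambda,M)\cong M_{[\lambda]}.$$

**Step 4: the category.**

By Theorem 3(a), the functors $M\mapsto M_{[\lambda]}$ are exact, and every module is a sum of images of the $G_\lambda$. So $\mathbf P=\bigoplus_{s=0}^pP_s$ is a finitely generated projective generator. By Morita's theorem, $\operatorname{Hom}(\mathbf P,-)$ is an equivalence onto the category of modules over
$$\operatorname{End}\mathbf P=\mathbb C^2\times(\mathbb C[\epsilon]/\epsilon^2)^{p-1}.$$
Any vector space with a square-zero operator is a direct sum of Jordan blocks of sizes $1$ and $2$. With Propositions 6.3 and 6.4, this proves (a), (b) and the first equivalence in (c).

**Step 5: the quantum group.**

This is a standard computation, included for completeness. The elements $\mathsf E^p,\mathsf F^p,\mathsf K^p$ are central in $U_\xi(\mathfrak{sl}_2)$, and the PBW basis gives $\dim\mathsf U=2p^3$. Let
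$$\mathsf C=(\xi-\xi^{-1})^2\mathsf{FE}+\xi\mathsf K+\xi^{-1}\mathsf K^{-1}$$
be the Casimir element. Define the polynomial $T_p$ by $T_p(t+t^{-1})=t^p+t^{-p}$. In $\mathsf U$ we have
$$0=(\xi-\xi^{-1})^{2p}\mathsf F^p\mathsf E^p=\prod_{j=0}^{p-1}\bigl(\mathsf C-\xi^{2j+1}\mathsf K-\xi^{-2j-1}\mathsf K^{-1}\bigr)=T_p(\mathsf C)+2\mathsf K^p.$$

Since $\mathsf F$ is invertible, $\mathsf U$ is generated by $\mathsf F,\mathsf K,\mathsf C$. In each of the two factors $\mathsf K^p=\pm1$, the elements $\mathsf F$ and $\mathsf K$ generate $\operatorname{Mat}_p(\mathbb C)$. So $\mathsf U$ is a quotient of $\operatorname{Mat}_p\bigl(\mathbb C[x]/(T_p(x)^2-4)\bigr)$, and the two algebras are equal by dimension.

The polynomial $T_p^2-4$ has simple roots $\pm2$ and double roots $2\cos(\pi s/p)$ for $0<s<p$. So $\mathsf U$ is Morita equivalent to $\operatorname{End}\mathbf P$. ∎

## 8. Proof of Theorem 2(d)

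**Lemma 8.1.** If $k\ge1$ and $m\ge kp$ are integers, then $v_m\in\ker Q\cap\operatorname{im}Q^{k-1}$.

*Proof.* By (5.1), $Qv_m=0$. Assume $r=k-1\ge1$, and let $f\in\mathbb C[\gamma_{-1},\gamma_{-2},\dots]$. The coefficient of $v_m$ in $Y(e^\alpha,z_1)\cdots Y(e^\alpha,z_r)fv_{m-2pr}$ is
$$\prod_{i<j}(z_i-z_j)^{2p}\,\prod_iz_i^{m-2pr-1}\cdot f\Bigl(\gamma_{-n}\mapsto-\sum_iz_i^{-n}\Bigr).$$
Power sums generate the symmetric polynomials. So we can choose a homogeneous $f$ for which the last factor is $(z_1\cdots z_r)^{-(m-kp)}$.

The coefficient of $v_m$ in $Q^rfv_{m-2pr}$ is then the constant term of
$$\prod_{i<j}\frac{(z_i-z_j)^{2p}}{(z_iz_j)^p}.$$
On the unit torus this function equals $\pm\prod_{i<j}|z_i-z_j|^{2p}$ with a fixed sign, so its constant term is nonzero. By homogeneity, $Q^rfv_{m-2pr}$ is a nonzero multiple of $v_m$. ∎

**The simple modules.** Identify $M_s$ with $M_{-s}$ by $\psi$; for $s=0$ and $s=p$ they are already equal. In both realizations $\mathsf N=Q$. Since $Q$ commutes with the $\tilde L_n$, the map $Q^{k-1}$ induces an isomorphism of Virasoro modules
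$$\ker Q^k/\ker Q^{k-1}\cong K_k:=\ker Q\cap\operatorname{im}Q^{k-1}.$$

The vector $v_{m_k}$ lies in $\mathbb V_s$ for even $k$ and in $\mathbb V_{-s}$ for odd $k$. Also $m_k\ge kp$. By Lemmas 8.1 and 6.2, it generates a Verma submodule of $K_k$ of weight $h(m_k)$. Therefore
$$\operatorname{ch}M_s=\sum_{k\ge1}\operatorname{ch}K_k\ \ge\ \frac{\sum_{k\ge1}q^{h(m_k)}}{\prod_{n\ge1}(1-q^n)}=\frac{\sum_{j\in\mathbb Z}q^{h(s+2pj)}}{\prod_{n\ge1}(1-q^n)}=\operatorname{ch}M_s.$$
The middle equality matches $k=2j$ with $j\ge1$, and $k=1-2j$ with $j\le0$, using $h(x)=h(2p-x)$.

So equality holds for each $k$, and $K_k$ is the Verma module generated by $v_{m_k}$. The number of Jordan blocks of size at least $k$ in weight $\lambda$ is $\dim(K_k)_{[\lambda]}=\operatorname{par}(\lambda-h(m_k))$.

**The projective modules.** Let $0<s<p$. We show that the operator $Z=H-H'$ in (7.1) is invertible, where $H'=\psi^{-1}H\psi$. We have $[H,Q]=[H',Q]=Q$. So $Z$ commutes with $Q$, and both $H$ and $H'$ preserve every $K_k$.

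In either realization, $[Q^k,\gamma_n]=-kQ^{k-1}e_n$. If $x=Q^{k-1}y\in K_k$, then $Q^ky=0$, and so
$$e_nx=-\tfrac1kQ^k\gamma_ny\in K_{k+1}.$$
Hence $\tilde L_n=L_n$ on $K_k/K_{k+1}$. In the realization containing $v_{m_k}$, this quotient is therefore spanned by vectors of $F_{m_k}$. So one of $H$ and $H'$ acts on it as a scalar.

The eigenvalues of $H$ lie in $\frac{s-p}{2p}+\mathbb Z$, and those of $H'$ lie in $\frac{p-s}{2p}+\mathbb Z$. So the eigenvalues of $Z$ on $K_k/K_{k+1}$ lie in $\frac sp+\mathbb Z$, which does not contain $0$. The filtration by the $K_k$ is finite in each weight, so $Z$ is injective on $K_1=\ker Q$. A nonzero $Q$-stable subspace meets $\ker Q$, so $\ker Z=0$. Weight spaces are finite-dimensional, so $Z$ is invertible.

Conjugating (7.1) by $\operatorname{diag}(Z,1)$ turns its nilpotent part into $\left(\begin{smallmatrix}Q&1\\0&Q\end{smallmatrix}\right)$. By the Clebsch–Gordan rule, each block of $Q$ of size $k$ gives blocks of sizes $k+1$ and $k-1$. ∎
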